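# The automorphism group of quantum affine $\mathfrak{sl}_2$ and of quantum Kac–Moody algebras with free braid group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the algebra automorphisms of the generic quantised enveloping algebra of every symmetrisable Kac–Moody algebra with $a_{ij}a_{ji}\ge 4$ for all $i\ne j$. This includes $U_q(\widehat{\mathfrak{sl}}_2)$.

## 1 Introduction

The quantised enveloping algebra $U=U_q(\mathfrak g)$ is a deformation of the enveloping algebra of a symmetrisable Kac–Moody algebra $\mathfrak g$. Here we find all of its algebra automorphisms when $q$ is transcendental and $a_{ij}a_{ji}\ge4$ for all $i\ne j$, that is, when the braid group is free on its standard generators. This covers every infinite-dimensional $\mathfrak g$ of rank two, and infinitely many algebras of each higher rank. In particular, it covers $U_q(\widehat{\mathfrak{sl}}_2)$, the quantum loop algebra of $\mathfrak{sl}_2$ and $U_q(A_2^{(2)})$. Other Cartan matrices are not treated.

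The automorphisms of $\mathfrak g$ itself are given by the conjugacy theorem of Peterson and Kac [PK]. The quantum problem, recorded for finite type in [LY], has been harder. Alev and Chamarie solved it for $\mathfrak{sl}_2$ [AC]. In finite type, Chin and Musson described the Hopf automorphisms [CM], and Yakimov the automorphisms of the positive part [Y]. Recently Wang [W] determined, again in finite type, the restrictions of automorphisms of $U$ to the Cartan part and to the centre, though not the full group. We know of no earlier calculation of $\operatorname{Aut}(U)$ for an infinite-dimensional $\mathfrak g$.

Section 3 describes the evident automorphisms. These are Lusztig's braid automorphisms and the *monomial* automorphisms, which permute the Chevalley generators up to units. Our main result, Theorem 8.1, is that every automorphism is uniquely the product of a braid automorphism and a monomial one.

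In Section 4 we study elements $x$ that can be inverted, and for which conjugation by $x$ grades the localisation. Such gradings were used for normal elements by Launois and Lenagan [LL, Section 6]. The Chevalley generators are not normal, but they have this property, and so do their images under any automorphism. Section 5 describes the leading terms of such elements. In Section 6 we pass to a $q$-boson algebra and prove an inequality which shows that their degree can be lowered by the braid group. Sections 7 and 8 deduce the theorem. The overall plan of lowering the degree of a locally finite element goes back to Dixmier [D].

## 2 Basic definitions

Throughout, $\Bbbk$ is a field of characteristic zero and $q\in\Bbbk$ is transcendental over $\mathbb Q$. We fix a symmetrisable generalised Cartan matrix $(a_{ij})$ of size $n\ge2$ with
$$a_{ij}a_{ji}\ge4\qquad(i\ne j).$$
Let $Q=\bigoplus\mathbb Z\alpha_i$ and $Q_+=\bigoplus\mathbb N\alpha_i$. The symmetric form is $(\alpha_i,\alpha_j)=d_ia_{ij}$, with positive integers $d_i$. Put $q_i=q^{d_i}$ and
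$$c_i(\beta)=(\alpha_i,\beta)/2d_i,\qquad s_i\beta=\beta-2c_i(\beta)\alpha_i .$$
The Weyl group $W$ is the free product of the groups $\langle s_i\rangle$.

**Lemma 2.1.** *For $\beta=\sum b_j\alpha_j$ we have $(\beta,\beta)=2d_ic_i(\beta)^2-P_i(\beta)$, where $P_i$ is a quadratic form in the $b_j$, $j\neq i$, with nonnegative coefficients.*

*Proof.* The form $P_i$ so defined is unchanged on adding multiples of $\alpha_i$. The coefficient of $b_j^2$ is $d_j(a_{ij}a_{ji}-4)/2$. That of $b_jb_k$ is $(\alpha_i,\alpha_j)(\alpha_i,\alpha_k)/d_i-2(\alpha_j,\alpha_k)$. ∎

Let $Y$ be a lattice of finite rank, with elements $h_i$ and homomorphisms $\alpha_j:Y\to\mathbb Z$ such that $\alpha_j(h_i)=(\alpha_i,\alpha_j)$. We assume that the maps $s_ih=h-d_i^{-1}\alpha_i(h)h_i$ preserve $Y$. One may take $Y=Q$ or any root datum of [L]. The loop algebra arises from $Y=Q/\mathbb Z\delta$, where $\delta$ is the null root.

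Write $L_x,R_x$ for left and right multiplication by $x$. The algebra $U$ is generated by the group algebra $U^0=\bigoplus_{h\in Y}\Bbbk K_h$ and elements $E_i,F_i$. With $K_i=K_{h_i}$, the relations are
$$K_hE_j=q^{\alpha_j(h)}E_jK_h,\qquad K_hF_j=q^{-\alpha_j(h)}F_jK_h,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},$$
together with the Serre relations
$$\prod_{s=0}^{-a_{ij}}\bigl(L_{E_i}-q_i^{a_{ij}+2s}R_{E_i}\bigr)E_j=0\qquad(i\neq j)\tag{1}$$
and the same for the $F$'s. We give $E_j$ weight $\alpha_j$ and $F_j$ weight $-\alpha_j$.

Put $X_j=-q_j^2(q_j-q_j^{-1})F_jK_j^{-1}$, so that
$$X_jE_k=q^{-(\alpha_j,\alpha_k)}E_kX_j+\delta_{jk}(1-K_j^{-2}).\tag{2}$$
A word in the $X_j$ equals the same word in the $F_j$ times a unit depending only on its weight.

Let $\mathbf f=\bigoplus_{\beta\in Q_+}\mathbf f_\beta$ be the algebra with generators $\theta_j$ and the Serre relations, and write $|y|=\beta$ for $y\in\mathbf f_\beta$. Let $y^+$ and $y^-$ be the images of $y$ under $\theta_j\mapsto E_j$ and $\theta_j\mapsto X_j$. We use the following results from [L].

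**(L1)** The map $y\otimes z\otimes u\mapsto y^+z^-u$ is a bijection $\mathbf f\otimes\mathbf f\otimes U^0\to U$ [L, 3.2 and 33.1.3].

**(L2)** There are operators $l_j,r_j$ on $\mathbf f$ that send $\theta_k$ to $\delta_{jk}$ and satisfy
$$l_j(yz)=l_j(y)z+q^{(\alpha_j,|y|)}y\,l_j(z),\qquad r_j(yz)=r_j(y)z+q^{-(\alpha_j,|y|)}y\,r_j(z).$$
Only scalars are killed by all the $r_j$. Up to nonzero scalars on each $\mathbf f_\beta$, the operators $l_j$ and $r_k$ commute, and $r_j$ is adjoint to $R_{\theta_j}$ for Lusztig's nondegenerate form [L, 1.2.13, 1.2.15]. Our $r_j$ is a rescaling of Lusztig's.

**(L3)** There are automorphisms $T_i=T''_{i,1}$ of $U$ with $T_iK_h=K_{s_ih}$, $T_iE_i=-F_iK_i$ and $T_iF_i=-K_i^{-1}E_i$. For either sign, $T_i$ maps $(\ker l_i)^\pm_\beta$ onto $(\ker r_i)^\pm_{s_i\beta}$ [L, 37.1, 37.2.4, 38.1.6].

(To apply [L], enlarge $Y$ by the elements $h_i/d_i$. Our $U$ is a subalgebra of the resulting algebra, stable under each $T_i^{\pm1}$.)

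We also need string parameters, in the sense of [BZ]. Let $(i_1,i_2,\dots)=(1,\dots,n,1,\dots,n,\dots)$. Given $0\ne y\in\mathbf f_\beta$, apply $r_{i_1}$ as often as possible without reaching zero, say $t_1$ times. Then do the same with $r_{i_2}$, and so on. By (L2) the process ends at a nonzero scalar $\operatorname{lc}(y)$. Set $\mathbf t(y)=(t_1,t_2,\dots)$. The $q$-Leibniz rule gives $\mathbf t(yz)=\mathbf t(y)+\mathbf t(z)$ and
$$\operatorname{lc}(yz)=q^{\Lambda(\mathbf t(y),\mathbf t(z))}\operatorname{lc}(zy)\ne0,\qquad \Lambda(\mathbf t,\mathbf t')=\sum_{a<b}(\alpha_{i_a},\alpha_{i_b})(t_at'_b-t_bt'_a).\tag{3}$$

Filter $U$ by $\deg E_j=\deg X_j=1$ and $\deg K_h=0$. The associated graded algebra $G$ is obtained by deleting the last term of (2). It is graded by $Q\times Q\times Y$, with $y^+z^-K_h$ in degree $(|y|,|z|,h)$. Let $C=\mathbf f^+\mathbf f^-\subset G$.

**Lemma 2.2.** *The algebras $G$ and $U$ are domains. The group of units $U^\times$ consists of the nonzero scalar multiples of the $K_h$. Neither $E_j$ nor $F_j$ is a product of two nonunits.*

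*Proof.* Order strings lexicographically, and choose a homogeneous basis of $\mathbf f$ with distinct strings. This gives a basis of $G$ indexed by triples $(\mathbf t,\mathbf t',h)$, which we order lexicographically using any group order on $Y$. By (3), leading triples add under multiplication. So $G$ and $U$ are domains, and $\deg$ is additive.

Hence units lie in $U^0$, as does one factor in any factorisation of $E_j$ or $F_j$. That factor is a unit by (L1). ∎

## 3 Obvious automorphisms of $U$

Let $\mathrm{Br}$ be the free group on the symbols $T_1,\dots,T_n$. It acts on $U$ by (L3), and on weights through $W$.

**Definition 3.1.** An automorphism $\psi$ is *monomial* if, for some permutation $\pi$, one of the following holds:

- $\psi E_j\in U^\times E_{\pi j}$ and $\psi F_j\in U^\times F_{\pi j}$ for all $j$;
- $\psi E_j\in U^\times F_{\pi j}$ and $\psi F_j\in U^\times E_{\pi j}$ for all $j$.

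The monomial automorphisms form a group $\mathcal M$.

For example, $\mathcal M$ contains the involution $\omega$ that exchanges $E_j$ with $F_j$ and inverts each $K_h$.

**Lemma 3.2.** *Suppose that an automorphism $\psi$ has $\psi E_j=\lambda E_iK_g$ and $\psi F_j=\lambda'K_{g'}F_i$. Then $g'=-g$, $d_i=d_j$ and $\psi K_j=\epsilon K_i$, where $\epsilon=\lambda\lambda'=\pm1$.*

*Proof.* Write $\psi K_j=\epsilon K_h$. Since $[\psi E_j,\psi F_j]\in U^0$, we have $\alpha_i(g+g')=0$, and then
$$\lambda\lambda'K_{g+g'}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}=\frac{\epsilon K_h-\epsilon^{-1}K_{-h}}{q_j-q_j^{-1}} .$$
Thus $g+g'=0$ and $h=\pm h_i$. As $\alpha_i(h)=2d_j$, we get $h=h_i$ and $d_i=d_j$. Now compare coefficients. ∎

This makes $\mathcal M$ explicit. For instance, when $Y=Q$ its members are products of a diagram automorphism, a power of $\omega$ and a map
$$E_j\mapsto\lambda_jE_jK_{g_j},\qquad F_j\mapsto\epsilon_j\lambda_j^{-1}K_{-g_j}F_j,\qquad K_j\mapsto\epsilon_jK_j,\tag{4}$$
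with $\lambda_j\in\Bbbk^*$, $\epsilon_j=\pm1$ and $g_j\in Q$. The relations $[E_j,F_k]=0$ force $(g_j,\alpha_k)=(g_k,\alpha_j)$, and under this condition (4) preserves all the relations.

**Claim 3.3.** *Every automorphism of $U$ is uniquely of the form $T\psi$ with $T\in\mathrm{Br}$ and $\psi\in\mathcal M$.*

The remaining sections establish the claim.

## 4 Grading elements

In this section $A$ is a $\Bbbk$-algebra that is a domain.

**Definition 4.1.** A nonzero $x\in A$ is a *grading element* if for each $y\in A$ there is a finite set $\Sigma\subset\mathbb Z$ with
$$\prod_{s\in\Sigma}(L_x-q^sR_x)\,y=0.\tag{5}$$

It is enough to check (5) on algebra generators. Indeed, (5) gives $x^My\in Ax^{M-|\Sigma|}$ and $yx^M\in x^{M-|\Sigma|}A$ for large $M$. So the powers of $x$ form an Ore set, and the localisation $A_x$ is generated by eigenvectors for conjugation by $x$. Hence
$$A_x=\bigoplus_{s\in\mathbb Z}\{y: xyx^{-1}=q^sy\}.$$

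Let $\operatorname{Sp}_x(y)$ be the set of degrees occurring in $y$. Then (5) holds exactly when $\Sigma\supseteq\operatorname{Sp}_x(y)$. Write $\operatorname{top}_x(y)$ and $\operatorname{bot}_x(y)$ for the largest and smallest of these degrees, and $\operatorname{wd}(x,y)$ for their difference. All three are additive on products in $y$. We put $\operatorname{top}_x(0)=-\infty$.

The $K_h$ are grading elements of $U$. So is $E_i$: use (1) for $y=E_j$, and $\Sigma=\{0,\pm2d_i\}$ for $y=F_i$. Likewise $F_i$ is a grading element.

A *degree function* is a map $v:A\setminus\{0\}\to\mathbb R$ that vanishes on scalars and satisfies $v(yz)=v(y)+v(z)$ and $v(y+z)\le\max\{v(y),v(z)\}$. We write $\bar y$ for the leading term of $y$ in $\operatorname{gr}_vA$. Part (ii) below is reminiscent of theta reciprocity [CMMM].

**Lemma 4.2.** *Let $x$ be a grading element.*

1. *For any degree function, $\bar x$ is a grading element and $\operatorname{Sp}_{\bar x}(\bar y)\subseteq\operatorname{Sp}_x(y)$.*
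2. *If $y$ is a grading element, then $\operatorname{top}_x(y)=-\operatorname{bot}_y(x)$.*
3. *Every normal element commutes with $x$ up to a power of $q$.*
4. *If a grading element $y$ commutes with $x$ up to a power of $q$, then $xy$ is a grading element.*

*Proof.* (i) Take leading terms in (5).

(ii) Apply (i) to the degree function $-\operatorname{bot}_y$ to get $-\operatorname{bot}_y(x)\in\operatorname{Sp}_x(y)$. In the same way, $-\operatorname{top}_x(y)\in\operatorname{Sp}_y(x)$. These give the two inequalities.

(iii) Let $z\neq0$ be normal, and write $zx=x'z$. By additivity $\operatorname{Sp}_x(x')=\{0\}$, so $x'$ commutes with $x$. For $y=z$, equation (5) becomes $\prod(x-q^sx')z=0$. Hence $x=q^sx'$ for some $s$.

(iv) Invert $x$ and then $y$. The two conjugations commute and are diagonalisable. ∎

Recall that a $\sigma$-derivation, for an automorphism $\sigma$, satisfies $\partial(yz)=\partial(y)z+\sigma(y)\partial(z)$.

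**Lemma 4.3.** *Let $x$ be a grading element. In (i) and (ii), let $\partial$ be a $\sigma$-derivation with $\partial\sigma=q^p\sigma\partial$ and $\sigma x=q^\kappa x$.*

1. *If $p\ne0$, then $-\kappa\notin\operatorname{Sp}_x(\partial x)$.*
2. *If $A$ is finitely generated, $p<0$ and $\partial$ is locally nilpotent, then $\operatorname{top}_x(\partial y)\le\operatorname{top}_x(y)-\kappa$ for all $y$. The inequality is strict for $y=x$.*
3. *If $A$ is finitely generated and graded by a lattice, then any two homogeneous components $a,b$ of $x$ satisfy $ayb=bya$ for all $y\in A$.*

*Proof.* Extend $\partial$ to $A_x$ and write $\partial=\sum\partial_s$, where $\partial_s$ raises degrees by $s$. Each $\partial_s$ is a $\sigma$-derivation. If $A$ is finitely generated, only finitely many are nonzero.

Put $z_s=\partial_s(x)x^{-1}$, so that $\sigma z_s=q^{-p}z_s$. Applying $\partial_s$ to the equation $xy=q^ty x$, for $y$ of degree $t$, gives
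$$(1-q^{\kappa+s})\,\partial_s(y)=z_sy-\sigma(y)z_s.\tag{6}$$
This holds for all $y\in A_x$ by linearity. In particular,
$$(1-q^{\kappa+s})\,\partial_s(z_s^Mx)=(1-q^{\kappa+s-Mp})\,z_s^{M+1}x.\tag{7}$$

(i) Put $s=-\kappa$ and $y=z_s$ in (6). This gives $(1-q^{-p})z_s^2=0$, so $z_s=0$.

(ii) Let $s$ be largest with $\partial_s\ne0$, and suppose that $s>-\kappa$. Then $z_s\ne0$ by (6), and $\partial_s^Mx\ne0$ for all $M$ by (7). But $\partial_s^Mx$ is a component of $\partial^Mx$, which contradicts local nilpotence. Strictness follows from (i).

(iii) Let $\partial$ be an Euler derivation of the lattice grading, so that $\sigma=1$ and $p=\kappa=0$. Suppose that the largest or the smallest $s$ with $\partial_s\neq0$ is nonzero. Then (6) and (7) give $Ms\in\operatorname{Sp}_x(\partial^Mx)$ for all $M$. This is impossible, because the $\partial^Mx$ span a finite-dimensional space.

So $\partial x=z_0x$, and (6) shows that $z_0$ lies in the centre $\mathcal Z$ of $A_x$. Thus $\mathcal Zx$ is stable under all Euler derivations. It therefore contains $a$ and $b$, and the identity follows. ∎

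Call $(\partial,\sigma,Z)$ an *Ore triple of exponent* $p\ne0$ if:

- $\sigma$ is a diagonalisable automorphism with eigenvalues in $q^{\mathbb Z}$;
- $\partial$ is a locally nilpotent $\sigma$-derivation with $\partial\sigma=q^p\sigma\partial$;
- $\partial Z=1$ and $\sigma Z=q^pZ$.

Put $N=\ker\partial$. For $y\in N$ and $t>0$, the element $\partial(yZ^t)$ is a nonzero multiple of $\sigma(y)Z^{t-1}$. Also $\delta(y):=Zy-\sigma^{-1}(y)Z$ lies in $N$. Hence $A=N[Z;\sigma^{-1},\delta]$. The degree in $Z$ of an element $x$ is the largest $t$ with $\partial^tx\neq0$. We call it the *order* of $x$; it is a degree function.

**Lemma 4.4.** *In this situation, suppose that $x$ and $Z$ are grading elements, that $\sigma x=q^\kappa x$, and that $x$ has order $t$.*

1. *The number $pt-\kappa$ equals $\operatorname{top}_Z(x)$ if $p>0$, and $\operatorname{bot}_Z(x)$ if $p<0$.*
2. *The element $\partial^tx$ is a grading element of $A$.*
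3. *If $v$ is a $\sigma$-invariant degree function with $v(\partial y)\le v(y)-v(Z)$ for all $y$, then $v(\partial^tx)=v(x)-t\,v(Z)$.*

*Proof.* Write $x=\sum_{s\le t}y_sZ^s$ with $y_s\in N$. Then $\sigma y_s=q^{\kappa-ps}y_s$, and $\partial^tx$ is a multiple of $y_t$.

(i) If $y\in N$ and $\sigma y=q^by$, then $\delta^My=\prod_{0\le s<M}(L_Z-q^{-b-ps}R_Z)y$. Reducing (5) for $Z$ modulo $AZ$ shows that this vanishes for large $M$. So $\operatorname{Sp}_Z(x)\subseteq pt-\kappa-p\mathbb N$. The value $pt-\kappa$ occurs, by Lemma 4.2(i) applied to the order.

(ii) Put $y=y_t$ and $b=\kappa-pt$. Both $yZ^t$ and $Z^{-t}$ are grading elements of $N[Z^{\pm1};\sigma^{-1}]$, the first by Lemma 4.2(i). So $y$ is a grading element of $N$. Lemma 4.3(i), applied to $\delta$, gives $b\notin\operatorname{Sp}_y(\delta y)$. Since $\delta y=-q^{-b}(L_y-q^bR_y)Z$, the condition (5) for $y$ also holds on the generator $Z$.

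(iii) By the hypothesis and induction on the order, $v(\sum z_sZ^s)=\max_s v(z_sZ^s)$ for $z_s\in N$. So for $\lambda>0$ the formula $\max_s\{v(z_sZ^s)+\lambda s\}$ defines a degree function, with graded algebra $(\operatorname{gr}_vN)[Z;\sigma^{-1}]$.

There $Z$ is normal, and it acts on the terms $\bar y_sZ^s$ with distinct eigenvalues. By Lemma 4.2(i),(iii), a single $s$ attains the maximum for $x$. By continuity this $s$ is independent of $\lambda$, so $s=t$. Now let $\lambda\to0$. ∎

## 5 Leading terms

**Lemma 5.1.** *Let $a,b\in G$ be nonzero and homogeneous, with $agb=bga$ for all $g\in G$. Then $b\in\Bbbk\, aK_h$ for some $h$.*

*Proof.* We first show that strings span the space of all finitely supported rational sequences. The algebra $\mathbf f$ does not depend on $Y$, so we may use a simple module with regular dominant highest weight $\lambda$ and highest vector $v_\lambda$. For a vector $v$ of weight $\lambda-\beta$, define $y_v\in\mathbf f_\beta$ by $z^+v=(y_v,z)v_\lambda$ for $z\in\mathbf f_\beta$. By (L2), $r_jy_v$ is a nonzero multiple of $y_{E_jv}$. Take $v$ of extremal weight $s_{i_1}\cdots s_{i_k}\lambda$. This word is reduced, so the nonzero entries of $\mathbf t(y_v)$ are exactly the first $k$. The spanning statement follows.

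Let the leading triples of $b$ and $a$ differ by $(\mathbf z,\mathbf z',h)$. Compare leading coefficients for $g=1$ and $g=y^+$. By (3), $\Lambda(\mathbf z,\mathbf t(y))$ is a linear function of $|y|$. So, for the unit vectors $\mathbf e_k$, the number $\Lambda(\mathbf z,\mathbf e_k)$ depends only on $i_k$. If $z_k$ were the last nonzero entry of $\mathbf z$, we would have
$$\Lambda(\mathbf z,\mathbf e_{k+n})-\Lambda(\mathbf z,\mathbf e_k)=2d_{i_k}z_k\ne0.$$
Hence $\mathbf z=0$. Similarly $\mathbf z'=0$, and the same comparison then shows that $K_h$ is central.

Choose $\zeta\in\Bbbk$ so that the leading terms in $b-\zeta aK_h$ cancel. If this difference were nonzero, the argument just given would show that it has the same strings as $a$. So it is zero. ∎

**Proposition 5.2.** *Let $x$ be a grading element of $U$. There are $\mu,\nu\in Q_+$ such that*
$$x\in\bigoplus_{\gamma\in Q_+}\mathbf f^+_{\mu-\gamma}\mathbf f^-_{\nu-\gamma}U^0 ,$$
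*and the component for $\gamma=0$ is $au$, where $0\ne u\in U^0$ and $a$ is a grading element of $C$.*

*Proof.* Let $\Omega$ be the open convex cone of real linear forms $\xi$ on $Q\times Q\times Y$ with
$$\xi(\alpha_j,\alpha_j,0)>\max\{0,\xi(0,0,-2h_j)\}\quad\text{for all }j.$$
By (L1) and (2), each $\xi\in\Omega$ defines a degree function on $U$ with graded algebra $G$.

By Lemmas 4.2(i), 4.3(iii) and 5.1, the $\xi$-leading term of $x$ lies in $aU^0$ for a homogeneous $a\in C$. A small change in $\xi$ selects a subset of the same components. So the line $\Bbbk a$ is locally constant in $\xi$, hence constant. Let $(\mu,\nu)$ be the degree of $a$.

The forms $\xi\in\Omega$ that vanish on $Y$ are restricted only by $\xi(\alpha_j,\alpha_j,0)>0$. As $(\mu,\nu)$ is the leading degree for all of them, $x$ has the stated shape. For generic $\xi$, the leading term is a multiple of a single $aK_h$. So $a$ is a grading element by Lemma 4.2(i),(iv). ∎

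We write $\mu(x)$, $\nu(x)$ and $a(x)$ for these data, the last being defined up to a scalar. Note that $x$ is a weight vector of weight $\mu-\nu$.

Let $l_j,r_j$ act on the first factor of $C\cong\mathbf f\otimes\mathbf f$. Define $l'_j(y^+z^-)=q^{(\alpha_j,|y|)}y^+(l_jz)^-$, and define $r_j'$ in the same way. Checking the relations between the $E$'s and the $X$'s, we obtain four Ore triples on $C$. In the table, $q_{jk}=q^{(\alpha_j,\alpha_k)}$, and the last column names the order function.

| $\partial$ | $Z$ | $\sigma(E_k)$ | $\sigma(X_k)$ | exponent | order |
|---|---|---|---|---|---|
| $l_j$ | $E_j$ | $q_{jk}E_k$ | $q_{jk}^{-1}X_k$ | $2d_j$ | $\varepsilon_j$ |
| $r_j$ | $E_j$ | $q_{jk}^{-1}E_k$ | $q_{jk}^{-1}X_k$ | $-2d_j$ | $\varepsilon_j^*$ |
| $l'_j$ | $X_j$ | $q_{jk}E_k$ | $q_{jk}X_k$ | $2d_j$ | $\eta_j$ |
| $r'_j$ | $X_j$ | $q_{jk}E_k$ | $q_{jk}^{-1}X_k$ | $-2d_j$ | $\eta_j^*$ |

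The $E_j$ and $X_j$ are grading elements of $C$, by Lemma 4.2.

**Corollary 5.3.** *Let $a\in C$ be a grading element of degree $(\mu,\nu)$.*

1. *We have*
$$\operatorname{wd}(E_i,a)=2d_i\bigl(\varepsilon_i(a)+\varepsilon_i^*(a)-2c_i(\mu)\bigr),\qquad \operatorname{wd}(X_i,a)=2d_i\bigl(\eta_i(a)+\eta_i^*(a)-2c_i(\nu)\bigr).$$
*In particular, both brackets are nonnegative.*
2. *If $a$ has order $s$ for $\partial\in\{l_i,r_i\}$ and order $t$ for $\partial'\in\{l'_i,r'_i\}$, then $\partial'^{\,t}\partial^sa\ne0$.*

*Proof.* Part (i) follows from Lemma 4.4(i). For (ii), apply Lemma 4.4(iii) with $v$ the order for $\partial'$. ∎

The next formulae resemble those for the braid action on extended crystals [P, KKOP].

**Proposition 5.4.** *Let $x$ be a grading element of $U$, with data $\mu,\nu,a$. Then*
$$\mu(T_ix)=s_i\mu+\bigl(\varepsilon_i(a)+\eta_i(a)\bigr)\alpha_i,\qquad \mu(T_i^{-1}x)=s_i\mu+\bigl(\varepsilon^*_i(a)+\eta^*_i(a)\bigr)\alpha_i .$$

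*Proof.* We treat $T_i$. For $T_i^{-1}$, exchange $l_i$ and $r_i$.

For $j\ne i$, neither $T_i$ nor its inverse raises the degree in $E_j$. So the coefficient of $\alpha_j$ in $\mu$ is unchanged. Since $T_ix$ has weight $s_i(\mu-\nu)$, it remains to prove that
$$\deg T_ix-\deg x=2\varepsilon_i(a)+2\eta_i(a)-2c_i(\mu+\nu).\tag{8}$$

Put $N=\ker l_i\subset\mathbf f$. Then $U$ is the direct sum of the pieces $N^+_\beta E_i^sX_i^tN^-_{\beta'}U^0$. By (L3), the leading terms of their images under $T_i$ lie in the independent subspaces $(\ker r_i)^+_{s_i\beta}E_i^tX_i^s(\ker r_i)^-_{s_i\beta'}U^0$ of $G$. So both $\deg$ and $\deg\circ T_i$ are computed as maxima over pieces. On a piece,
$$\deg\circ T_i-\deg=-2c_i(\beta+\beta').$$

For $0\le\lambda\le1$, let $v_\lambda$ be the maximum over pieces of $(1-\lambda)\deg+\lambda\deg\circ T_i$. Suppose that $0<\lambda<1$. In $\operatorname{gr}_{v_\lambda}U$, a product keeps only the terms on which both degrees are additive. So this algebra is the graded algebra of $G$ for the filtration by $s+t$. It is a skew polynomial ring in $E_i,X_i$ over $N^+N^-U^0$, and hence a domain.

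In this ring $E_iX_iK_i$ is normal, and conjugation by it multiplies a piece by $q^{-(\alpha_i,\beta+\beta')}$. (For $T_i^{-1}$ the exponent has the opposite sign.) By Lemma 4.2(i),(iii), all pieces of $x$ that attain $v_\lambda(x)$ have the same slope in $\lambda$. Thus $v_\lambda(x)$ is affine on $[0,1]$.

Its slope at $0$ is the maximum of $2(s+t)-2c_i(\mu+\nu)$ over the pieces of $a$. Corollary 5.3(ii) now gives (8). ∎

**Definition 5.5.** A *pair* $(e,f)$ consists of two grading elements of $U$ with $0\ne[e,f]\in U^0$.

The elements of a pair have opposite weights. Put
$$m=m(e,f)=\mu(e)+\mu(f)=\nu(e)+\nu(f),\qquad a=a(e)a(f).$$
Here $m\neq0$, because $U^0$ is commutative. For generic $\xi\in\Omega$ close to $\deg$, the leading terms of $e$ and $f$ commute. So $a$ is a grading element of $C$, of degree $(m,m)$. Proposition 5.4 gives
$$m(T_ie,T_if)=m+\bigl(\varepsilon_i(a)+\eta_i(a)-2c_i(m)\bigr)\alpha_i,\tag{9}$$
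and the same formula, with stars, for $T_i^{-1}$.

## 6 Transfer to a $q$-boson algebra

Fix $i$. Let $B$ be the algebra $\mathbf f^+\mathbf f^-$ with cross relations
$$X_jE_k=q^{-(\alpha_j,\alpha_k)}E_kX_j+\delta_{ij}\delta_{ik}.$$
This is a partial degeneration of Kashiwara's $q$-boson algebra [Ks]. The total degree in the $X_j$ is a degree function on $B$, with graded algebra $C$. The rows of the table for $l_j$ and $r_j'$ remain Ore triples on $B$, and $E_j,X_j$ remain grading elements. Moreover, in $B$,
$$(r_iy)^+=X_iy^+-q^{-(\alpha_i,|y|)}y^+X_i .\tag{10}$$
Say that $b\in B$ has *type* $(\mu,\nu)$ if $b\in\bigoplus_{s\ge0}\mathbf f^+_{\mu-s\alpha_i}\mathbf f^-_{\nu-s\alpha_i}$ and its component $\bar b$ for $s=0$ is nonzero.

**Lemma 6.1.** *Let $(e,f)$ be a pair with $m\notin\mathbb N\alpha_i$. Then there is a grading element $b\in B$ of type $(m,m)$ with $\bar b=a$.*

*Proof.* Choose a linear form $\xi$ with $\xi(\alpha_i,\alpha_i,0)=0<\xi(0,0,h_i)$, with $\xi(\alpha_j,\alpha_j,0)$ very large for $j\ne i$, and otherwise generic. By (2), it defines a degree function on $U$ whose graded algebra is the skew group ring of $Y$ over $B$.

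By genericity, the leading terms of $e$ and $f$ have the form $b_eK_h$ and $b_fK_{h'}$, where $b_e$ and $b_f$ each have a type. These leading terms commute: since $m\notin\mathbb N\alpha_i$, the degree of $ef$ exceeds that of $[e,f]$. So $b=b_eb_f$ is a grading element, by Lemma 4.2.

A small increase in $\xi(0,\alpha_i,0)$ moves $\xi$ into $\Omega$. Hence $\bar b_e$ and $\bar b_f$ are multiples of $a(e)$ and $a(f)$. ∎

The next result is modelled on the equality $(\dim M,\dim M)=2\dim\operatorname{End}M$ for rigid modules over a preprojective algebra [CB], although no such modules enter the proof.

**Proposition 6.2.** *Let $\mu,\nu\in Q_+$ with $\nu\neq0$.*

1. *If $C$ has a grading element of degree $(\mu,\nu)$, then $(\mu,\mu)+(\nu,\nu)>0$.*
2. *Let $b\in B$ be a grading element of type $(\mu,\nu)$ with $r'_ib=0$. Put $S=\varepsilon_i(\bar b)$ and $S^*=\varepsilon^*_i(\bar b)$. Then*
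$$(\mu,\mu)+(\nu,\nu)>2d_i\,S^*\max\{S,\,2c_i(\nu)\}.$$

*Proof.* We prove (ii) first, by bounding $\operatorname{top}_b$ on $\mathbf f^+$ from both sides.

For homogeneous $0\ne y\in\mathbf f$, put $H(y)=\operatorname{top}_{\bar b}(y^+)+(\mu+\nu,|y|)$, computed in $C$. Lemma 4.3(ii) gives $H(r_jy)\le H(y)$ for every $j$. Lemmas 4.2(ii) and 4.4(i) give $H(\theta_i)=2d_iS^*$.

Let $s=\varepsilon_i(y^+)$. Some product of the $r_j$ takes $l_i^sy$ to a nonzero scalar. By (L2), the same product takes $y$ to a nonzero multiple of $\theta_i^s$. So $H(y)\ge 2d_iS^*s$, and Lemma 4.2(i) yields
$$\operatorname{top}_b(y^+)\ge2d_iS^*\varepsilon_i(y^+)-(\mu+\nu,|y|).\tag{11}$$

Next, let $\Theta$ be a product of the $r'_j$ of total weight $\nu$. Then $\Theta b=\Theta\bar b=y^+$ for some $y\in\mathbf f_\mu$. Apply Lemma 4.3(ii) to each factor, with $\kappa=(\alpha_j,\mu-\nu)$. The first step is strict, so
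$$\operatorname{top}_b(y^+)<-(\nu,\mu-\nu).\tag{12}$$

These products separate the points of $\mathbf f_\nu$. So we can choose $\Theta$ with $y\neq0$ and $\varepsilon_i(y^+)=S$. Then (11) and (12) give
$$(\mu,\mu)+(\nu,\nu)>2d_iS^*S.$$
The argument so far also works with $C$ in place of $B$, and this proves (i).

We can instead choose $\Theta$ so that $z=r_i^{S^*}y\ne0$. Since $r'_ib=0$, Lemmas 4.2(ii) and 4.4(i) give $\operatorname{top}_b(X_i)=(\alpha_i,\mu-\nu)$. By (11), (10) and (12),
$$-(\mu+\nu,\mu-S^*\alpha_i)\le\operatorname{top}_b(z^+)<-(\nu,\mu-\nu)+S^*(\alpha_i,\mu-\nu).$$
This rearranges to $(\mu,\mu)+(\nu,\nu)>2S^*(\alpha_i,\nu)=4d_iS^*c_i(\nu)$. ∎

**Theorem 6.3.** *Let $(e,f)$ be a pair with $m\notin\mathbb N\alpha_i$ and $c=c_i(m)>0$. Then one of $T_i^{\pm1}$ replaces $m$ by $m-s\alpha_i$, where $0<s\le2c$.*

*Proof.* Suppose not. By (9),
$$\varepsilon_i(a)+\eta_i(a)\ge2c\quad\text{and}\quad\varepsilon^*_i(a)+\eta^*_i(a)\ge2c.$$

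The involution $\omega$ exchanges the $\varepsilon$'s with the $\eta$'s. The antiautomorphism that fixes $E_j,F_j$ and inverts $K_h$ reverses words, so it exchanges the starred numbers with the unstarred ones. Both maps take pairs to pairs and preserve $m$. We may therefore assume that $t=\eta^*_i(a)$ is the least of the four numbers. Put
$$S=\varepsilon_i(a),\qquad S^*=\varepsilon_i^*(a),\qquad u=c-t,\qquad u_0=c-S .$$
Then $u_0\le u$ and $S^*\ge c+u$.

Take $b$ as in Lemma 6.1. By Lemma 4.4(iii), with $v$ the degree in the $X_j$, the elements $b$ and $\bar b$ have the same order $t$ for $r_i'$. By Lemma 4.4(ii), $b'=(r'_i)^tb$ is a grading element. It has type $(m,m-t\alpha_i)$ and is killed by $r'_i$. By Corollary 5.3(ii), its leading term still has $\varepsilon_i=S$ and $\varepsilon_i^*=S^*$. As $m-t\alpha_i\neq0$, Proposition 6.2(ii) and Lemma 2.1 give
$$c^2+u^2>S^*\max\{S,2u\}.\tag{13}$$

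In the same way, $b''=l_i^Sb'$ is a grading element of type $(m-S\alpha_i,m-t\alpha_i)$, and it is killed by $r_i'$. Its leading term has $\varepsilon_i=0$, and hence $\varepsilon_i^*\ge2u_0$ by Corollary 5.3(i). If $u\ge0$, Proposition 6.2(ii) and Lemma 2.1 give
$$u_0^2+u^2>4u_0u.\tag{14}$$

There are four cases.

- If $u\le0$, then $SS^*\ge t^2=(c-u)^2\ge c^2+u^2$.
- If $u\ge c/2$, then $2uS^*\ge2u(c+u)\ge c^2+u^2$.
- If $0<u<c/2$ and $u_0\le u/3$, then $SS^*\ge(c-u/3)(c+u)\ge c^2+u^2$.
- If $0<u/3\le u_0\le u$, then $4u_0u\ge u_0^2+u^2$.

The first three contradict (13), and the last contradicts (14). ∎

## 7 Adjusting automorphisms

**Lemma 7.1.** *Let $\psi\in\operatorname{Aut}(U)$ and $(e,f)=(\psi E_j,\psi F_j)$. Let $\beta$ be the weight of $e$, and put $m=m(e,f)$.*

1. *If $m\in\mathbb N\alpha_i$, then $m=\alpha_i=\pm\beta$. If $\beta=\alpha_i$, then $e\in U^\times E_i$ and $f\in U^\times F_i$. Otherwise the same holds with $E_i$ and $F_i$ exchanged.*
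2. *There are $T\in\mathrm{Br}$ and $i$ such that $Te\in U^\times E_i$ and $Tf\in U^\times F_i$.*
3. *We have $(m,m)\ge(\beta,\beta)$, with equality only if $m=\pm\beta$.*

*Proof.* (i) By Proposition 5.2, $e$ and $f$ lie in $\sum E_i^sX_i^tU^0$. The weight $\beta$ is nonzero, because $e$ does not commute with the unit $\psi K_j$. If $\beta$ is positive, then $e\in E_iU$ and $f\in UF_i$. Lemma 2.2, transported by $\psi$, shows that the remaining factors are units. The negative case is symmetric.

(ii) and (iii). By Proposition 6.2(i), $(m,m)>0$, so $c=c_i(m)>0$ for some $i$. If $m\notin\mathbb N\alpha_i$, Theorem 6.3 replaces $m$ by $m-s\alpha_i$ with $0<s\le2c$. This lowers the height of $m$. It lowers $(m,m)$ by $2d_is(2c-s)\ge0$, and this amount is zero only if the new vector is $s_im$. At the same time $\beta$ is replaced by $s_i\beta$.

After finitely many steps we reach the situation of (i), and (iii) follows. For (ii), apply $T_i$ once more if necessary. ∎

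**Lemma 7.2.** *Let $\psi\in\operatorname{Aut}(U)$. There are $T\in\mathrm{Br}$ and $s\in\{0,1\}$ such that $T\psi\omega^s$ acts on weights by an isometry that permutes the simple roots.*

*Proof.* By Lemma 7.1(ii), $\psi E_j$ and $\psi F_j$ have weights $\pm\beta_j$, where $\beta_j$ is a real root. So $\psi$ acts on weights by a linear map $\psi_*$. The same holds for $\psi^{-1}$, so $\psi_*$ is bijective.

By Lemma 3.2, conjugation by $\psi K_j$ multiplies vectors of weight $\beta$ by $q^{(\beta_j,\beta)}$. Hence $(\beta_j,\beta_k)=(\alpha_j,\alpha_k)$. It follows that $\psi_*$ normalises $W$ and permutes the real roots.

For $j\neq k$, the vector $\beta_j-\beta_k$ has positive norm and is not a real root, so it is not a root. Suitable root vectors of $\mathfrak g$ for the $\pm\beta_j$ therefore satisfy the Chevalley relations for $(a_{ij})$. They generate a graded subalgebra that has $[\mathfrak g,\mathfrak g]$ as a quotient. So $\psi_*$ takes roots to roots, and so does its inverse.

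Thus $\{\beta_j\}$ is a root basis. For an indecomposable Cartan matrix, every root basis is $W$-conjugate to $\{\alpha_j\}$ or $\{-\alpha_j\}$ [K, Proposition 5.9]. The lemma follows. ∎

Suppose that $\psi$ has been adjusted in this way. Relabel the pairs $(\psi E_k,\psi F_k)$ as $(e_j,f_j)$, so that $e_j$ has weight $\alpha_j$. Call $j$ *settled* if $e_j\in U^\times E_j$ and $f_j\in U^\times F_j$.

**Lemma 7.3.** *Suppose that $i$ is settled and $j\ne i$. Then both $i$ and $j$ are settled for $T_i^p\psi$, for some even integer $p$.*

*Proof.* Choose $p\in\mathbb Z$ to minimise the height of $m=m(T_i^pe_j,T_i^pf_j)$, and let $a\in C$ be the leading term of this pair. The coefficient of $\alpha_j$ in $m$ is at least $1$. So Theorem 6.3 forces $c_i(m)\le0$.

By the Serre relations, $\operatorname{wd}(e_i,e_jf_j)$ and $\operatorname{wd}(f_i,e_jf_j)$ are at most $2|(\alpha_i,\alpha_j)|$. The element $T_i^{-p}E_i$ is a unit times $e_i$ or $f_i$, and such a unit only translates the spectrum of a weight vector. So Corollary 5.3(i) and Lemma 4.2(i) give
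$$2|(\alpha_i,m)|\le\operatorname{wd}(E_i,a)\le\operatorname{wd}\bigl(E_i,T_i^p(e_jf_j)\bigr)\le2|(\alpha_i,\alpha_j)|.$$
Also $P_i(m)\ge P_i(\alpha_j)$. Lemma 2.1 now gives $(m,m)\le(\alpha_j,\alpha_j)$.

By Lemma 7.1(iii), $m=\pm s_i^p\alpha_j$. As $m\in Q_+$ and $c_i(m)\le0$, the integer $p$ is even and $m=\alpha_j$. So $j$ is settled, by Lemma 7.1(i). An even power of $T_i$ keeps $i$ settled. ∎

**Lemma 7.4.** *No element of $\mathrm{Br}$ other than $1$ acts as a monomial automorphism.*

*Proof.* Let $(e,f)$ be a pair with $c_i(m)<0$, and put $m^{(p)}=m(T_i^pe,T_i^pf)$. By (9) and Corollary 5.3(i), the sequence $c_i(m^{(p)})$ is convex in $p$. Also $c_i(m^{(\pm1)})\ge-c_i(m)$ by (9). So for every $p\ne0$ we have $c_i(m^{(p)})>0$, and $m^{(p)}$ has greater height than $m$.

Write $m^{(p)}=\sum b_j\alpha_j$, where $p\neq0$. For $j\ne i$ we have $2b_i>|a_{ij}|b_j$, and hence $|a_{ji}|b_i>2b_j$. Thus $c_j(m^{(p)})<0$.

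Now let $T=T_{j_1}^{p_1}\cdots T_{j_k}^{p_k}$ be a nonempty reduced word, and choose $j\ne j_k$. Apply the syllables in turn to $(E_j,F_j)$. By the above, each one raises the height of $m$. So $T$ is not monomial. ∎

## 8 The automorphism group of $U$

We can now prove Claim 3.3.

**Theorem 8.1.** *Let $q$ be transcendental over $\mathbb Q$. Let $(a_{ij})$ be a symmetrisable generalised Cartan matrix of size $n\ge2$ with $a_{ij}a_{ji}\ge4$ for all $i\neq j$. Then composition is a bijection*
$$\mathrm{Br}\times\mathcal M\longrightarrow\operatorname{Aut}(U),$$
*where $\mathrm{Br}$ is the free group on Lusztig's automorphisms $T_1,\dots,T_n$ and $\mathcal M$ is the group of monomial automorphisms.*

*Proof.* Injectivity follows from Lemma 7.4.

Let $\psi\in\operatorname{Aut}(U)$. We are free to multiply $\psi$ by $\mathrm{Br}$ on the left and by $\omega$ on the right. So, by Lemma 7.2, we may assume that $\psi$ permutes the simple roots. Define $(e_j,f_j)$ as before.

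By Lemma 7.1(ii), some $T\in\mathrm{Br}$ has $Te_1\in U^\times E_i$ and $Tf_1\in U^\times F_i$. Its image $w\in W$ satisfies $w\alpha_1=\alpha_i$, so $ws_1w^{-1}=s_i$. In the free product $W$ this forces $i=1$ and $w\in\{1,s_1\}$. As $w\alpha_1=\alpha_1$, we get $w=1$. Replacing $\psi$ by $T\psi$, we may assume that $1$ is settled. By Lemma 7.3, we may assume that $2$ is settled as well.

Let $j\ge3$. Lemma 7.3 with $i=1$, together with (9), shows that $m(e_j,f_j)\in\alpha_j+\mathbb Z\alpha_1$. With $i=2$ it shows that $m(e_j,f_j)\in\alpha_j+\mathbb Z\alpha_2$. Hence $m(e_j,f_j)=\alpha_j$, and $j$ is settled by Lemma 7.1(i). Therefore $\psi\in\mathcal M$. ∎

**Corollary 8.2.** *Every automorphism of $U_q(\widehat{\mathfrak{sl}}_2)=\Bbbk\langle E_j,F_j,K_j^{\pm1}: j=1,2\rangle$ is uniquely the product of a reduced word in $T_1,T_2$, a map of the form (4), and an element of the four-group generated by $\omega$ and the diagram automorphism. The maps (4) are parametrised by $(\Bbbk^*)^2\times\{\pm1\}^2\times\mathbb Z^3$.*

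## References

[AC] J. Alev and M. Chamarie, *Dérivations et automorphismes de quelques algèbres quantiques*, Comm. Algebra 20 (1992), 1787–1802.

[BZ] A. Berenstein and A. Zelevinsky, *String bases for quantum groups of type $A_r$*, Adv. Soviet Math. 16 (1993), 51–89.

[CB] W. Crawley-Boevey, *On the exceptional fibres of Kleinian singularities*, Amer. J. Math. 122 (2000), 1027–1037.

[CM] W. Chin and I. M. Musson, *The coradical filtration for quantized enveloping algebras*, J. London Math. Soc. 53 (1996), 50–62.

[CMMM] M.-W. Cheung, T. Magee, T. Mandel and G. Muller, *Valuative independence and cluster theta reciprocity*, arXiv:2505.09585.

[D] J. Dixmier, *Sur les algèbres de Weyl*, Bull. Soc. Math. France 96 (1968), 209–242.

[K] V. G. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.

[KKOP] M. Kashiwara, M. Kim, S.-j. Oh and E. Park, *Braid symmetries on bosonic extensions*, arXiv:2408.07312.

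[Ks] M. Kashiwara, *On crystal bases of the $q$-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991), 465–516.

[L] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, 1993.

[LL] S. Launois and T. H. Lenagan, *The automorphism group of the quantum grassmannian*, arXiv preprint, 2023.

[LY] L.-B. Li and J.-T. Yu, *Isomorphisms and automorphisms of quantum groups*, arXiv:0910.1713.

[P] E. Park, *Braid group action on extended crystals*, arXiv:2207.11644.

[PK] D. H. Peterson and V. G. Kac, *Infinite flag varieties and conjugacy theorems*, Proc. Nat. Acad. Sci. USA 80 (1983), 1778–1782.

[W] Y. Wang, *Automorphisms induced on Cartan tori and centers of quantized enveloping algebras*, arXiv:2611.30981.

[Y] M. Yakimov, *Rigidity of quantum tori and the Andruskiewitsch–Dumas conjecture*, Selecta Math. 20 (2014), 421–464.
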